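\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The critical width for convexity of translating graphs]{The critical width for convexity in the Dirichlet problem of translating mean curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the translating graph with zero boundary values over a convex domain of $\R^n$ has convex level sets. Stretch any smooth uniformly convex domain by a large factor $L$ in $n-1$ directions. If its width in the remaining direction is less than $\pi$, all level sets are convex. If this width is greater than $\pi$, every level set is nonconvex in a range of depths of length $\frac23\log L-O(1)$. In particular convexity fails on ellipsoids in every dimension. The cause is a universal transition layer, which we prove is described by the Hastings--McLeod solution of the second Painlev\'e equation. We also show that the log-concavity asked for by X.-J. Wang holds on every convex domain of inradius at most $1/6$, in every dimension.
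\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the shape of the solution to the Dirichlet problem
\begin{equation}\label{main}
\left\{\begin{aligned}
\dv\Big(\frac{Du}{\omega}\Big)&=\frac{\alpha}{\omega}&&\text{in }\Omega,\qquad \omega=\sqrt{1+|Du|^2},\\
u&=0&&\text{on }\pa\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded convex open set, $n\ge2$, and $\alpha>0$. There is a unique solution $u\in C^\infty(\Omega)\cap C(\bar\Omega)$, and it is negative in $\Omega$. Its graph translates with speed $\alpha$ under the mean curvature flow. The function $\alpha u(\cdot/\alpha)$ solves the problem with speed $1$ on $\alpha\Omega$, so we take $\alpha=1$ unless stated otherwise. We ask whether the sets $\{u\le -t\}$ are convex.

\subsection{Background}
The existence theory of \eqref{main} is well developed. See Wang \cite{Wang11} and White \cite{Whi15} for Euclidean domains, and Zhou \cite{Zhou} for mean convex Riemannian domains that contain no closed minimal hypersurface. The applications to the mean curvature flow depend on the shape of the solutions. Complete translators are obtained as limits of solutions on large rectangles and ellipsoids (Hoffman--Ilmanen--Mart\'in--White \cite{HIMW}). Moreover $-u/\alpha$ is the elliptic regularization of the arrival time of the flow starting from $\pa\Omega$ (Evans--Spruck \cite{ES}, Ilmanen \cite{Ilm}).

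There were good reasons to expect convexity. As $\alpha\to0$, problem \eqref{main} becomes the torsion problem, whose level sets are convex \cite{ML,Ken}. As $\alpha\to\infty$, the level sets move by mean curvature, which preserves convexity. Complete translating graphs are convex when $n=2$ (Spruck--Xiao \cite{SX}). Entire ones are convex when $n\le7$ (Chow--Zhu \cite{CZ}), though not always when $n\ge8$ (D\'avila--del Pino--Wei \cite{DPW}). Wang \cite{Wang11} proved that the arrival time is log-concave, and left the concavity of $\log(-u)$ for \eqref{main} as an open problem.

Recently Li--Liu--Ma--Qiu \cite{LLMQ} gave a negative answer. Using a corrector and barriers, they constructed a smooth uniformly convex planar domain on which $u$ has a nonconvex sublevel set. This is the closest earlier work. Counterexamples for other equations are due to Wang \cite{Wang14} (constant mean curvature), and to Hamel--Nadirashvili--Sire \cite{HNS} and Zhang \cite{Zha} (semilinear equations); see the survey \cite{Zha2}. It is natural to ask next whether the failure is exceptional, what governs it, and on which domains convexity holds.

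\subsection{Main Results}
We write points of $\R^n$ as $(x,y)$, with $x=(x_1,x')\in\R^{n-1}$ and $y\in\R$. For a bounded convex open set $K$, let $W(K)$ be the supremum of the lengths of the segments in $K$ parallel to the $y$-axis. Put
\[
K_L=\{(Lx,y):(x,y)\in K\},
\]
and let $u_L$ be the solution of \eqref{main} on $K_L$. Our first theorem says that convexity for large $L$ is decided by comparing $W(K)$ with $\pi$, the width of the grim reaper $-\log\cos y$.

\begin{theorem}\label{A}
Let $K\subset\R^n$, $n\ge2$, be any smooth bounded uniformly convex domain.
\begin{enumerate}
\item If $W(K)<\pi$, then for all large $L$ every sublevel set of $u_L$ is convex.
\item If $W(K)>\pi$, there is a constant $C=C(K)$ with the following property. For every $t_0>0$ and all $L\ge L_0(K,t_0)$, none of the sets
\[
\{u_L\le -t\},\qquad t_0\le t\le \tfrac23\log L-C,
\]
is convex. Moreover some sublevel set lies at Hausdorff distance at least $c$ from its convex hull, where $c>0$ is an absolute constant.
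\end{enumerate}
\end{theorem}

\begin{Rem}
Thus no special design of the domain is needed. Convexity fails on the ellipsoid $|x|^2/L^2+y^2/a^2<1$ whenever $a>\pi/2$ and $L$ is large. It also fails on every triangle with a sufficiently small angle, for all large $\alpha$, although the limiting flow is convex (Appendix \ref{app:ex}).
\end{Rem}

Conclusion (2) comes from an asymptotic formula for $u$ near the place where the width of the domain passes through $\pi$. For $\eps>0$ define
\begin{equation}\label{scales}
\ell=\Big(\frac\pi\eps\Big)^{1/3},\qquad \delta=\eps\ell=\frac{\pi}{\ell^2},\qquad s=(s_1,s')=\frac x\ell,\qquad d=\frac\pi2+\eps x_1-|y|.
\end{equation}
The set $\{d>0\}$ is a thin wedge whose width at $x_1=0$ is $\pi$.

\begin{Def}\label{def:wedge}
Let $\beta\ge0$. A bounded convex open set $\Omega$ is an $(\eps,\beta)$-wedge if
\[
\{|x|<\eps^{-1/2},\ d>\beta\delta(1+|s|)\}\ \subset\ \Omega\ \subset\ \{d>0\}.
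\]
\end{Def}

Let $q$ be the Hastings--McLeod solution \cite{HM} of the second Painlev\'e equation
\begin{equation}\label{PII}
q''=sq+2q^3,\qquad s\in\R.
\end{equation}
It is positive, $q(s)\to0$ as $s\to+\infty$, and $q(s)\sim\sqrt{-s/2}$ as $s\to-\infty$.

\begin{theorem}\label{B}
Fix $n\ge 2$ and $R_0>0$. Let $u$ solve \eqref{main} on an $(\eps,\beta)$-wedge $\Omega$. Then
\[
u=-\log\Big(1+\frac{\sin d}{2\delta\,q(s_1)^2}\Big)+o(1)\qquad\text{on }\bar\Omega\cap\{|s|\le R_0\}
\]
as $(\eps,\beta)\to(0,0)$. The error is uniform in the point and in $\Omega$.
\end{theorem}

The function $q$ is known to describe the edge of Gross--Pitaevskii ground states in the Thomas--Fermi limit \cite{GP}. There the cubic term is present in the equation from the start. Here it is produced by the boundary condition.

Our last theorem is not asymptotic. It gives a positive answer to Wang's question under a condition that involves neither the dimension nor the curvature of the boundary.

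\begin{theorem}\label{C}
Let $\alpha>0$, and let $\Omega\subset\R^n$ be any bounded convex open set whose inradius is at most $1/(6\alpha)$. Then $(-u)^{2/5}$ is concave. In particular $\log(-u)$ is concave, and all sublevel sets of $u$ are convex.
\end{theorem}

\begin{Rem}
We do not know the best constant in Theorem \ref{C}. It is at most $\pi/4$, even for log-concavity (Appendix \ref{app:ex}). We also leave open the case $W(K)=\pi$ of Theorem \ref{A}.
\end{Rem}

We now describe the proofs. Where the width of the domain is less than $\pi$, the cross-sections of the graph are close to grim reapers. Where it is greater than $\pi$, they are close to tilted grim reapers. In between, $u\approx\log(2\delta p(s)^2)-\log\cos y$ away from the boundary, for some function $p$. This profile can be corrected to an approximate solution if its vertical asymptotes are moved outward by $\delta\,\Delta p/p$. The boundary condition then forces $\Delta p=s_1p+2p^3$. We turn this into a proof by constructing barriers from strict subsolutions and supersolutions of the limit equation. To use them we need a $C^0$ estimate that is independent of the wide part of the domain, where $u$ is very negative. We obtain it by an iteration over scales. Level sets near the boundary are then close to graphs of multiples of $q^2$, and $q^2$ is not convex.

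Conclusion (1) of Theorem \ref{A} follows from an expansion in $L^{-2}$ that is smooth up to the whole boundary. For Theorem \ref{C} we use the concave envelope method of Alvarez--Lasry--Lions \cite{ALL}, which builds on \cite{Kor,Ken}. Replacing the classical exponent $1/2$ by $2/5$ leaves enough room to absorb the nonlinearity when $|Du|^2\le1/35$.

\subsection{Outline}
Section \ref{sec:C0} contains the $C^0$ estimate. We prove Theorem \ref{B} in Section \ref{sec:P}, the two parts of Theorem \ref{A} in Sections \ref{sec:non} and \ref{sec:conv}, and Theorem \ref{C} in Section \ref{sec:small}. Appendix \ref{app:P} collects the facts we need about \eqref{PII}. Appendix \ref{app:grad} contains a gradient estimate, and Appendix \ref{app:ex} gives two examples.

\section{The $C^0$ estimate in thin wedges}\label{sec:C0}
In this section we determine $u$ near the critical width up to a bounded error.

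\subsection{The comparison principle}
The equation in \eqref{main} is $\Q u=0$, where
\[
\Q v=(1+|Dv|^2)(\Delta v-1)-D^2v(Dv,Dv).
\]
Let $U\subset\Omega$ be open and $v\in C^2(U)$. If $\Q v\ge0$ in $U$ and $\limsup(v-u)\le0$ at $\pa U$, then $v\le u$ in $U$. The same holds with the inequalities reversed. Indeed $v-u$ satisfies a linear elliptic inequality with no zeroth order term; see \cite[Theorem 10.1]{GT}.

On a smooth convex domain the solution is smooth up to the boundary. On a general convex domain it is the limit of the solutions on smooth convex domains exhausting $\Omega$. The paraboloid $(|x|^2+y^2)/(2n-2)$, minus a constant, bounds these solutions from below. Half of a grim reaper placed along a supporting hyperplane then gives a uniform barrier at the boundary.

In the rest of this section and in the next, $\Omega$ is an $(\eps,\beta)$-wedge, and
\[
h=\ell^{-2}=\frac\delta\pi,\qquad \zeta=\frac{\sin d}{\delta},\qquad \Phi=\log\frac{\delta}{\delta+d}\le0 .
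\]
Note that $\eps x_1=\delta s_1$.

\begin{pro}\label{C0}
For each $S>0$ there is a constant $C_S=C(n,S)$ with the following property. For every $R>0$, if $\eps$ and $\beta$ are small enough depending on $n,S,R$, then
\begin{align}
e^{-u}&\le C_S(1+\zeta)&&\text{on }\bar\Omega\cap\{|s_1|\le S\},\label{low}\\
1+\zeta&\le C_S\,e^{-u}&&\text{on }\bar\Omega\cap\{|s_1|\le S,\ |s'|\le R\}.\label{up}
\end{align}
\end{pro}

On these sets $d/2\le\sin d\le d$. So it suffices to bound $u-\Phi$ from below and from above.

\subsection{The lower bound}
The following subsolutions are obtained by bending tilted grim reapers downward.

\begin{lem}\label{sep}
Let $k>1$, $\theta\ge0$, $\rho=\sqrt{1+\theta^2}$ and $\kappa=k/\rho$. Put $B(y)=-\frac{\rho^2}{k}\log\cos\kappa y$. Suppose that $A=A(x_1)$ satisfies
\[
|A'|\ge\theta,\qquad A''\ge-\frac{k-1}{\rho^2}(1+A'^2).
\]
Then $\Q(A+B)\ge0$ for $\kappa|y|<\pi/2$.
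\end{lem}
\begin{proof}
We have $B''=k(1+B'^2/\rho^2)$. With $J=(1+A'^2)/\rho^2\ge1$,
\begin{align*}
\Q(A+B)&=(1+B'^2)A''+(1+A'^2)B''-(1+A'^2+B'^2)\\
&=(1+B'^2)A''+(k-1)(1+A'^2)+(kJ-1)B'^2\\
&\ge(1+B'^2)\big(A''+(k-1)J\big)\ge0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{low}]
All constants in this proof are absolute. Define
\[
M(S)=\sup\{\Phi-u:\ (x,y)\in\bar\Omega,\ |s_1|\le3S\},\qquad S^*=2\sqrt\ell .
\]
We claim that for small $\eps$ and $2\le S\le S^*$,
\begin{equation}\label{iter}
\text{if }M(S)\le S^3/2\ \text{ or }\ S=S^*,\quad\text{then}\quad M(S/2)\le C_1S^{3/2}.
\end{equation}

We apply Lemma \ref{sep} twice. Both times $k-1$ and $\rho-1$ are $O(\delta S)$. Both times, in the range of $s_1$ considered, the quantity
\[
\Gamma=\frac\pi2-\kappa\Big(\frac\pi2+\delta s_1\Big)
\]
lies in $[\delta,7\delta S]$. Now $\cos\kappa y=\sin(\Gamma+\kappa d)$, and $\delta S^*\log(1/\delta)\to0$. Therefore
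\begin{equation}\label{prof}
|B+\log\delta-\Phi|\le E:=C_0+\log S .
\end{equation}

\emph{Step 1.} On the range $-3S\le s_1\le-S$ take $\theta=0$, $\kappa=k=1+hS$ and
\[
A=\frac1{hS}\log\cos\big(hS(x_1+2S\ell)\big).
\]
Here $\Gamma=k\delta|s_1|-\delta S/2$ lies in the required interval. We use $A$ on the largest subinterval around $s_1=-2S$ on which it is finite. At the ends of this subinterval, either $A\to-\infty$, or
\[
A\le-\tfrac12hS(S\ell)^2=-S^3/2 .
\]
If $S=S^*$ the first alternative holds, because $hS\cdot S\ell=4>\pi/2$.

By \eqref{prof} the subsolution $v=A+B+\log\delta-E$ satisfies $v\le A+\Phi$. Hence $v\le0=u$ on $\pa\Omega$. At the ends of the subinterval, $v\le u$ by the hypothesis of \eqref{iter}. The comparison principle gives $v\le u$, and so
\begin{equation}\label{step1}
u\ge\Phi-2E\qquad\text{on }\{s_1=-2S\}.
\end{equation}

\emph{Step 2.} On the range $-2S\le s_1\le3S$ take $k=1+2hS$, $\kappa=1-3\delta S$ and $\rho=k/\kappa$. Then $\Gamma=\frac{3\pi}2\delta S-\kappa\delta s_1$ lies in the required interval. Also $\theta^2\le C\delta S$ and $(k-1)/\rho^2\ge hS$. Choose a smooth function $\Theta(x_1)$ such that
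\[
0\le\Theta'\le hS,\qquad \Theta=\arctan\theta\ \text{ for }s_1\le\tfrac32S,\qquad \Theta'=hS\ \text{ for }s_1\ge2S.
\]
Where $\Theta<\pi/2$, define $A$ by $A'=-\tan\Theta$ and $A=0$ at $s_1=-2S$. It satisfies the hypotheses of Lemma \ref{sep}. If $\Theta$ reaches $\pi/2$ in our range, then $A\to-\infty$ there, since $\Theta$ is Lipschitz. This happens when $S=S^*$. Otherwise $\tan\Theta\ge\Theta$ gives $A\le-S^3/2$ at $s_1=3S$.

The subsolution $v=A+B+\log\delta-3E$ satisfies $v\le A+\Phi-2E$. By \eqref{step1} and the comparison principle, $v\le u$. For $|s_1|\le\frac32S$ we have $A\ge-\frac72\theta S\ell\ge-CS^{3/2}$. Hence $u\ge\Phi-4E-CS^{3/2}$ there. This proves \eqref{iter}.

\emph{Step 3.} Choose $S_0\ge2$ such that $C_1S^{3/2}\le\frac12(S/2)^3$ for $S\ge S_0$. By induction, the conclusion of \eqref{iter} holds for every $S=2^{-j}S^*\ge S_0$. Since $M$ is nondecreasing, $M(S)\le C_1(4S)^{3/2}$ for $S_0\le S\le S^*/2$. As $S^*\to\infty$ when $\eps\to0$, we obtain \eqref{low}.
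\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of \eqref{up}]
Fix $s^0=(0,s_0')$ with $|s_0'|\le R$. Let $k=1-nh$ and $v=A+B$, where
\[
A=\log\big((n+2)\delta\big)+\sqrt{1+|s-s^0|^2},\qquad B=-\frac1k\log\cos ky,\qquad k|y|<\frac\pi2 .
\]
In the variable $x$ we have $|DA|^2\le h$ and $0\le D^2A\le hI$. Since $B''=k(1+B'^2)$,
\begin{align*}
\Q v={}&(1+B'^2)\big(\Delta A+k(1+|DA|^2)-1\big)\\
&+|DA|^2(\Delta A-1)-D^2A(DA,DA)\le0 .
\end{align*}
On $U=\{v<0\}$ we have $|s-s^0|\le\log(1/\delta)$ and
\[
(n+2)\delta(1+|s-s^0|)\le e^A<\cos ky\le\frac\pi2-k|y|\le\frac\pi2-|y|+n\delta .
\]
It follows that $d>\delta(1+|s-s^0|)\ge\delta(1+|s|)/(1+R)$ on $U$. By Definition \ref{def:wedge}, $U\subset\Omega$ for small $\eps$ and $\beta$. Since $v=0\ge u$ on $\pa U$, we get $u\le v$ in $U$. Hence $u\le v$ wherever both are defined.

Consider a point with $s'=s_0'$ and $|s_1|\le S$. If $d\le2(S+1)\delta$, then $u\le0\le\Phi+\log(2S+3)$. Otherwise $\frac\pi2-|y|=d-\delta s_1\ge(\delta+d)/4$. Then $\cos ky\ge(\delta+d)/(2\pi)$, and $u\le v\le\Phi+C(n,S)$. This completes the proof of Proposition \ref{C0}.
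\end{proof}

\section{The Painlev\'e limit}\label{sec:P}
In this section we construct barriers that are accurate up to $o(1)$, and we prove Theorem \ref{B}.

\subsection{Slowly varying grim reapers}
For positive functions $p(s)$ and $\mu(s)$ put
\[
\Psi[p,\mu]=\log\frac{2p^2}{\mu+\zeta}.
\]
Theorem \ref{B} asserts that $u=\Psi[q,2q^2]+o(1)$. Derivatives of functions of $s$ are taken with respect to $s$.

\begin{lem}\label{barrier}
Let $p$ and $\mu$ be smooth and positive near a compact set $Z\subset\R^{n-1}$. Suppose that
\[
\tau:=2\Big(s_1+\mu-\frac{\Delta p}{p}\Big)
\]
is positive on all of $Z$, or negative on all of $Z$. Then for small $\eps$ there is a smooth function $v$ on $\{s\in Z,\ d\ge0\}$ such that $\tau\,\Q v<0$, and $v=\Psi[p,\mu]+o(1)$ uniformly as $\eps\to0$.
\end{lem}
\begin{proof}
Put $a=\log(2p^2)$ and $\lambda=\Delta a+|Da|^2+\tau$. Since $2\Delta a+|Da|^2=4\Delta p/p$,
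\begin{equation}\label{ids}
\Delta a+\lambda-4(s_1+\mu)=-\tau,\qquad \Delta a+|Da|^2-\lambda=-\tau .
\end{equation}
Let $\kappa=1-2h(s_1+\mu)$ and $\vp=\kappa y$. Write
\[
g=\tan\vp,\qquad G=1+g^2,\qquad r=\frac h{\cos\vp}=hG^{1/2}.
\]
With a constant $\gamma$ to be chosen, define $v(x,y)=V(x,\vp(x,y))$, where
\[
V(x,\vp)=\log\delta+a-(1+h\lambda)\log\cos\vp+\gamma h\sqrt r .
\]
From $\delta=\pi h$ we get $\frac\pi2-|\vp|=\delta\mu+\kappa d+O(h^2)$. Hence
\[
\cos\vp=(1+O(h))\,\delta(\mu+\zeta).
\]
Thus $v$ is well defined and $v=\Psi[p,\mu]+O(h|\log h|)$. Moreover $h|g|\le r\le C$, with $C$ independent of $\gamma$.

We now compute $\Q v$. The indices $i,j$ run from $1$ to $n-1$. On $v,V,\vp$ they denote derivatives in $x$, and on $a$ they denote derivatives in $s=h^{1/2}x$. With $\Lambda=1+h\lambda+\frac12\gamma h\sqrt r=1+O(h)$ we have
\begin{gather*}
V_i=h^{1/2}a_i+O(h^{3/2}|\log h|),\qquad V_{ij}=ha_{ij}+O(h^2|\log h|),\\
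V_\vp=\Lambda g,\qquad V_{i\vp}=O(h^{3/2}|g|),\qquad V_{\vp\vp}=\Lambda G+\tfrac14\gamma h\sqrt r\,g^2,\\
\vp_i=O(h^{3/2}),\qquad \vp_{iy}=O(h^{3/2}),\qquad \vp_{ij}=O(h^2).
\end{gather*}
By the chain rule, $v_i=O(h^{1/2})$ and
\begin{equation}\label{c1}
v_i^2=ha_i^2+o(h)G,\qquad v_{ij}=ha_{ij}+o(h)G .
\end{equation}
Next, $v_y=\kappa\Lambda g$ and $v_{yy}=\kappa^2V_{\vp\vp}$. Using $\sqrt r=h^{1/2}G^{1/4}=o(1)G$ we find
\begin{equation}\label{c2}
\begin{split}
v_{yy}-v_y^2-1&=\kappa^2\Lambda-1+\kappa^2g^2\big(\Lambda(1-\Lambda)+\tfrac14\gamma h\sqrt r\big)\\
&=h\big(\lambda-4(s_1+\mu)-\lambda g^2-\tfrac14\gamma\sqrt r\,G\big)+o(h)G .
\end{split}
\end{equation}
Write $N_{ij}=v_j^2v_{ii}-2v_iv_jv_{ij}+v_i^2v_{jj}$, and define $N_{iy}$ in the same way. Then
\begin{equation}\label{split}
\Q v=\sum_i(v_{ii}-v_i^2)+(v_{yy}-v_y^2-1)+\sum_{i<j}N_{ij}+\sum_iN_{iy}.
\end{equation}
By \eqref{c1}, $N_{ij}=o(h)G$. The term $N_{iy}$ is the Hessian of $v$ evaluated on the vector $v_y\pa_i-v_i\pa_y$. The map $(x,y)\mapsto(x,\vp)$ sends this vector to $\kappa(V_\vp\pa_i-V_i\pa_\vp)$. Therefore
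\begin{equation}\label{c3}
\begin{split}
N_{iy}&=\kappa^2\big(V_\vp^2V_{ii}-2V_iV_\vp V_{i\vp}+V_i^2V_{\vp\vp}\big)+V_\vp\big(\vp_{ii}v_y^2-2\vp_{iy}v_iv_y\big)\\
&=h\big(g^2a_{ii}+Ga_i^2\big)+\kappa^2\Lambda^3g^3\vp_{ii}+o(h)G .
\end{split}
\end{equation}
For small $h$ we have $\kappa^2\Lambda^3\le2$. So the sum over $i$ of the middle terms is bounded in absolute value by
\[
Ch^2|g|^3\le ChrG\le C_2h\sqrt r\,G,
\]
where $C_2$ does not depend on $\gamma$. We insert \eqref{c1}, \eqref{c2} and \eqref{c3} into \eqref{split}, and use \eqref{ids}. This gives
\[
\Big|\frac{\Q v}{hG}+\tau+\frac\gamma4\sqrt r\Big|\le C_2\sqrt r+o(1).
\]
The lemma follows on taking $\gamma=4C_2\operatorname{sign}\tau$.
\end{proof}

\subsection{The proof of Theorem \ref{B}}
Fix $S>R_0$ and $\eta\in(0,1)$, and let $C_S$ be as in Proposition \ref{C0}. Choose $N$ so large that
\begin{equation}\label{N}
\frac1{1+\eta}+\frac{C_S}{2N^2}<1,\qquad \eta N^2\ge4C_S .
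\end{equation}

\emph{The upper barrier.} By Lemma \ref{ode} there is a positive solution $Q_+$ of \eqref{PII} on $[-S,S]$ with $Q_+(\pm S)=N$. Choose $\sigma\in(0,\eta)$ with $n\sigma<\eta\min Q_+^2$. Then choose $R>R_0$ with $(1+\sigma R^2)\min Q_+\ge N$. On $Z=\{|s_1|\le S,\ |s'|\le R\}$ put
\[
p_+=(1+\eta)(1+\sigma|s'|^2)\,Q_+(s_1),\qquad \mu_+=\frac{2p_+^2}{1+\eta}.
\]
When $n=2$ the variable $s'$ is absent. We have $p_+\ge N$ on $\pa Z$, and
\[
\frac{\Delta p_+}{p_+}\le s_1+2Q_+^2+2n\sigma<s_1+\mu_+ .
\]
Lemma \ref{barrier} gives a function $v_+$ with $\Q v_+<0$ and
\[
e^{-v_+}=(1+o(1))\Big(\frac1{1+\eta}+\frac\zeta{2p_+^2}\Big).
\]
On $\pa\Omega\cap\{s\in Z\}$, Definition \ref{def:wedge} gives $\zeta\le\beta(1+|s|)=o(1)$. So $v_+>0=u$ there. Where $s\in\pa Z$, we use $1\le e^{-u}$, $\zeta\le C_Se^{-u}$ and \eqref{N} to get $e^{-v_+}\le e^{-u}$. By the comparison principle,
\begin{equation}\label{fin1}
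u\le\Psi[p_+,\mu_+]+o(1)\qquad\text{on }\bar\Omega\cap\{s\in Z\}.
\end{equation}

\emph{The lower barrier.} By Lemma \ref{ode} and a translation, there is a positive solution $p_-(s_1)$ of
\[
p_-''=(s_1+2\eta)p_-+2p_-^3\quad\text{on }[-S,S],\qquad p_-(\pm S)=1/N.
\]
Put $\mu_-=2p_-^2+\eta$, so that $\tau=-2\eta$. We apply Lemma \ref{barrier} in the two variables $(x_1,y)$. It gives a function $v_-$, independent of $x'$, with $\Q v_->0$ and
\[
e^{-v_-}=(1+o(1))\Big(1+\frac{\eta+\zeta}{2p_-^2}\Big).
\]
Thus $v_-<0$ for small $\eps$. Where $|s_1|=S$, \eqref{low} and \eqref{N} give $e^{-v_-}\ge e^{-u}$. Hence
\begin{equation}\label{fin2}
u\ge\Psi[p_-,\mu_-]+o(1)\qquad\text{on }\bar\Omega\cap\{|s_1|\le S\}.
\end{equation}

\emph{The limit.} For every value of $\zeta\ge0$,
\[
\big|\Psi[p,\mu]-\Psi[q,2q^2]\big|\le2\Big|\log\frac pq\Big|+\Big|\log\frac\mu{2q^2}\Big| .
\]
Let $S\to\infty$ and $\eta\to0$. By Lemma \ref{ode}, $p_\pm\to q(s_1)$ and $\mu_\pm\to2q(s_1)^2$ uniformly on $\{|s|\le R_0\}$, whatever the choice of $N$. Theorem \ref{B} now follows from \eqref{fin1} and \eqref{fin2}. \qed

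\section{Nonconvexity above the critical width}\label{sec:non}
In this section we read off the level sets from Theorem \ref{B} and prove conclusion (2) of Theorem \ref{A}.

\subsection{Level sets in thin wedges}
\begin{pro}\label{dent}
There are absolute constants $c_*,c_1>0$ with the following property. Let $t_0>0$, and let $\Omega$ be an $(\eps,\beta)$-wedge with $\eps,\beta$ small depending on $n$ and $t_0$. Then for every
\[
t_0\le t\le\log(c_*/\delta)
\]
there are two points of $\{u<-t\}$ whose midpoint has distance at least $c_1\delta(e^t-1)$ from $\{u\le-t\}$.
\end{pro}
\begin{proof}
By Lemma \ref{notconvex} there are real numbers $a_-<a_+$, with midpoint $a_0$, such that $q(a_-)^2+q(a_+)^2<2q(a_0)^2$. So we can fix positive numbers $\eta$ and $b_\pm$ with
\[
b_\pm\ge2(1+2\eta)q(a_\pm)^2,\qquad b_0:=\frac{b_-+b_+}2\le2(1-2\eta)q(a_0)^2 .
\]
Put $T=e^t-1$, so that $\delta T\le c_*$. For $j\in\{-,0,+\}$ let $P_j$ be the point with
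\[
x_1=\ell a_j,\qquad x'=0,\qquad y=\frac\pi2+\delta a_j-b_j\delta T .
\]
Then $P_0$ is the midpoint of $P_-$ and $P_+$. If $c_*$ is small, then $d(P_j)=b_j\delta T$ and $\sin d(P_j)\ge\frac{1+\eta}{1+2\eta}d(P_j)$. Since $T\ge e^{t_0}-1$, the three points lie in $\Omega$ when $\eps$ and $\beta$ are small. Theorem \ref{B} gives
\[
e^{-u(P_\pm)}\ge(1+o(1))\big(1+(1+\eta)T\big)>1+T=e^t .
\]
Let $c_1=\eta q(a_0)^2$. On the ball of radius $c_1\delta T$ about $P_0$ we have $s_1=a_0+o(1)$ and $d\le2(1-\eta)q(a_0)^2\delta T$. At the points of $\Omega$ in this ball, Theorem \ref{B} gives
\[
e^{-u}\le(1+o(1))\big(1+(1-\eta)T\big)<e^t .
\]
Both strict inequalities hold uniformly in $t$, because $T\ge e^{t_0}-1$.
\end{proof}

\subsection{The proof of Theorem \ref{A}(2)}
Write
\begin{equation}\label{graphs}
K=\{(x,y):x\in K',\ f_-(x)<y<f_+(x)\}.
\end{equation}
The function $f_+-f_-$ is concave, tends to zero at $\pa K'$, and has maximum $W(K)>\pi$. So it takes the value $\pi$ at some point, and its gradient there is not zero. After a translation this point is the origin, and $f_\pm(0)=\pm\pi/2$.

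By convexity $K_L$ lies in the wedge bounded by the two hyperplanes
\[
y=\pm\frac\pi2+L^{-1}Df_\pm(0)\cdot x .
\]
Write its opening angle as $2\arctan\eps$. Then $\eps L\to\frac12|Df_+(0)-Df_-(0)|>0$. Choose new orthonormal coordinates in which this wedge is $\{d>0\}$ and the old origin has $x'=0$. The new $y$-axis makes an angle $O(\eps)$ with the old one. The old origin has distance $\frac\pi2+O(\eps^2)$ from both faces, so its new coordinates are $O(\eps)$.

Consider a point of the wedge with $|x|<\eps^{-1/2}$ in the new coordinates. Its old horizontal coordinate $\tilde x$ satisfies $|\tilde x|\le|x|+O(\eps)$. Over $\tilde x$, the graphs of $f_\pm(\cdot/L)$ differ from the two hyperplanes by
\[
o(\eps|\tilde x|)=o\big(\delta(1+|s|)\big).
\]
The distance from the point to the nearer face is $d/\sqrt{1+\eps^2}$. Hence $K_L$ is an $(\eps,\beta)$-wedge with $\beta\to0$ as $L\to\infty$.

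Finally, $\log(c_*/\delta)=\frac23\log L+O(1)$. So Proposition \ref{dent} gives the asserted nonconvexity. The choice $t=\log(c_*/\delta)$ gives the statement about the convex hull, with $c=c_1c_*/2$. \qed

\begin{Rem}
The only regularity of $\pa K$ used here is the differentiability of $f_\pm$ at one point where $f_+-f_-=\pi$.
\end{Rem}

\section{Convexity below the critical width}\label{sec:conv}
In this section $K$ is smooth and uniformly convex, and $W(K)<\pi$. We use \eqref{graphs} and put
\[
b=\frac{f_+-f_-}2<\frac\pi2,\qquad m=\frac{f_++f_-}2,\qquad w_0=\log\frac{\cos b}{\cos(y-m)}.
\]
The \emph{rim} of $K$ is the set of points of $\pa K$ at which $\pa_y$ is tangent. The functions $f_\pm$ are singular there, and we first show that this does not affect $w_0$.

\subsection{Smooth convergence}
\begin{lem}\label{smooth}
For $f\in C^\infty(\bar K)$ and $\chi\in C^\infty(\pa K)$, the solution of $\psi_{yy}+\psi=f$ in $K$ with $\psi=\chi$ on $\pa K$ belongs to $C^\infty(\bar K)$.
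\end{lem}
\begin{proof}
Extend $f$ smoothly to $\R^n$ and subtract a smooth particular solution. This reduces the lemma to the case $f=0$. Then $\psi=c_1(x)\cos y+c_2(x)\sin y$. Over $K'$ the coefficients solve a linear system with determinant $\sin2b\ne0$, so they are unique and smooth.

Near a point of the rim, after a rotation in $x$, the boundary is a graph $x_1=\xi(x',y)$ with $\xi_{yy}<0$. By the Morse lemma with parameters there are coordinates $(x',t)$ on $\pa K$ such that $x_1=\xi_0(x')-t^2$ and $\pa_ty\ne0$. By Whitney's theorem on even functions \cite{Wh43}, every smooth function of $(x',t)$ has the form $F_0(x',t^2)+tF_1(x',t^2)$ with $F_0,F_1$ smooth. We decompose $\cos y$, $\sin y$ and $\chi$ in this way, and equate even and odd parts in $c_1\cos y+c_2\sin y=\chi$. This gives a linear system for $c_1,c_2$ whose coefficients are smooth functions of $x$. Its determinant at $t=0$ is $\pa_ty\ne0$. So $c_1$ and $c_2$ are smooth up to $\pa K'$.
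\end{proof}

The function $P=e^{-w_0}\ge1$ solves $P_{yy}+P=0$ with $P=1$ on $\pa K$. Hence $w_0\in C^\infty(\bar K)$.

\begin{pro}\label{C2}
The functions $w(x,y)=u_L(Lx,y)$ converge to $w_0$ in $C^2(\bar K)$ as $L\to\infty$.
\end{pro}
\begin{proof}
In this proof $\eps=1/L$. In the variables of $K$ the operator $\Q$ becomes
\[
\Q_\eps w=w_{yy}-w_y^2-1+\eps^2\mathcal R(\eps^2,Dw,D^2w),
\]
where $\mathcal R$ is a polynomial. We have $\Q_0w_0=0$, and the linearization of $\Q_0$ at $w_0$ is
\[
\mathcal L\psi=\psi_{yy}-2(w_0)_y\psi_y=P^{-1}\big((P\psi)_{yy}+P\psi\big).
\]
By Lemma \ref{smooth}, $\mathcal L\psi=f$ has a solution in $C^\infty(\bar K)$ vanishing on $\pa K$, for every $f\in C^\infty(\bar K)$. Solving order by order, we find $w_1,\dots,w_6\in C^\infty(\bar K)$, vanishing on $\pa K$, such that
\[
\hat w=\sum_{j=0}^6\eps^{2j}w_j\qquad\text{satisfies}\qquad \Q_\eps\hat w=O(\eps^{14}).
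\]
Let $\mathcal L\psi=1$ with $\psi=0$ on $\pa K$. Then $\Q_\eps(\hat w\pm\eps^{12}\psi)=\pm\eps^{12}(1+o(1))$. The comparison principle gives
\begin{equation}\label{sandwich}
\hat w+\eps^{12}\psi\le w\le\hat w-\eps^{12}\psi .
\end{equation}
All three functions vanish on $\pa K$, so $|Du_L|\le C$ on $\pa K_L$. The first derivatives of $u_L$ satisfy the maximum principle, so $|Du_L|\le C$ in $K_L$.

Now let $\tilde u=\eps^{-1}u_L(\eps\,\cdot)$. It has bounded gradient and solves \eqref{main} with $\alpha=\eps$ on $\eps^{-1}K_L$. If $F$ is a smooth defining function of $K$, then $\eps^{-2}F(\eps^2x,\eps y)$ is one for this domain. Its gradient is bounded below on the boundary, and its derivatives of each order at least two are bounded above, uniformly in $\eps$. So the boundary is uniformly smooth at unit scale. The local H\"older estimates for the gradient and the Schauder estimates, up to the boundary \cite[Chapters 6 and 13]{GT}, give $|D^2\tilde u|+|D^3\tilde u|\le C$. Scaling back, $\|w\|_{C^3(\bar K)}\le C\eps^{-5}$. By \eqref{sandwich} and interpolation,
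\[
\|w-\hat w\|_{C^2(\bar K)}\le C(\eps^{12})^{1/3}(\eps^{-5})^{2/3}=C\eps^{2/3}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{A}(1)}
We claim that at every point of $\bar K$,
\begin{equation}\label{strict}
D^2w_0(X,X)>0\qquad\text{whenever }X\ne0\text{ and }Dw_0\cdot X=0 .
\end{equation}
At an interior point write $X=(\xi,X_n)$ and $\vp=y-m$, so that $|\vp|<b$. The condition $Dw_0\cdot X=0$ reads $\tan b\,(Db\cdot\xi)=\tan\vp\,(D\vp\cdot X)$. Using it we compute
\begin{align*}
D^2w_0(X,X)={}&-\frac{\tan b+\tan\vp}2D^2f_+(\xi,\xi)+\frac{\tan b-\tan\vp}2D^2f_-(\xi,\xi)\\
&+\Big(1-\frac{\tan^2\vp}{\tan^2b}\Big)(D\vp\cdot X)^2 .
\end{align*}
This is positive, because $D^2f_+<0<D^2f_-$, and $D\vp\cdot X=X_n$ when $\xi=0$.

On $\pa K$ let $\nu$ be the outward normal and $\mathrm{II}>0$ the second fundamental form. Since $w_0=0$ on $\pa K$, we have $D^2w_0(X,X)=\pa_\nu w_0\,\mathrm{II}(X,X)$ for tangent vectors $X$. So it suffices to show that $\pa_\nu w_0>0$. Away from the rim this follows from $(w_0)_y=\pm\tan b$ at $y=f_\pm$. On the rim it follows by taking $X=\pa_y$, since $(w_0)_{yy}=1+(w_0)_y^2>0$. This proves \eqref{strict}.

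By \eqref{strict} and compactness there is $M>0$ such that $D^2w_0+M\,Dw_0\otimes Dw_0$ is positive definite on $\bar K$. By Proposition \ref{C2} the same is true of $w$ for large $L$. Hence $e^{Mw}$ is convex, and so is $e^{Mu_L}$. In particular the sublevel sets of $u_L$ are convex. \qed

\section{Concavity on domains with small inradius}\label{sec:small}
In this section we prove Theorem \ref{C}. By scaling we take $\alpha=1$. By approximation from inside we may assume that $\Omega$ is smooth and uniformly convex. Since $\sin^2\frac16<\frac1{36}$, Lemma \ref{grad} gives
\begin{equation}\label{35}
|Du|^2\le\tan^2\tfrac16<\tfrac1{35}.
\end{equation}
This is the only use of the assumption on the inradius.

\subsection{The transformed equation}
Write $u=-\frac25\sigma^{5/2}$. At a given point put $\xi=D\sigma$, $g=|\xi|$ and $B=-D^2\sigma$. Then
\begin{equation}\label{jet}
Du=-\sigma^{3/2}\xi,\qquad D^2u=\sigma^{3/2}B-\tfrac32\sigma^{1/2}\xi\otimes\xi .
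\end{equation}
Let $\nu$ be a unit vector with $\xi=g\nu$. Put $B_\nu=B(\nu,\nu)$ and $B_T=\operatorname{tr}B-B_\nu$. Substituting \eqref{jet} into $\Q$ gives
\begin{equation}\label{trans}
\Q u=\sigma^{3/2}\big(\omega(\sigma)^2B_T+B_\nu-f(\sigma)\big),
\end{equation}
where, for fixed $g$,
\[
\omega(\sigma)=\sqrt{1+g^2\sigma^3},\qquad f(\sigma)=\sigma^{-3/2}+\tfrac32g^2\sigma^{-1}+g^2\sigma^{3/2}.
\]

\begin{lem}\label{Fconv}
For fixed $g\ge0$, the functions $\omega$ and $F=1/f$ are nondecreasing and convex on the interval $\{\sigma>0:g^2\sigma^3\le\frac1{35}\}$.
\end{lem}
\begin{proof}
For $\omega$ this is clear. Put $a=\sigma^{-3/2}$, $b=\frac32g^2\sigma^{-1}$ and $\gamma=g^2\sigma^3$. Then
\[
f=(1+\gamma)a+b,\qquad \sigma f'=-\tfrac32(1-\gamma)a-b,\qquad \sigma^2f''=\tfrac34(5+\gamma)a+2b .
\]
Hence $f'<0$, and
\[
4\sigma^2f^3F''=4\sigma^2(2f'^2-ff'')=(3-54\gamma+15\gamma^2)a^2+(1-35\gamma)ab>0.\qedhere
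\]
\end{proof}

\subsection{The proof of Theorem \ref{C}}
Suppose that $\sigma$ is not concave. Let $\tilde u=u+\eta e^{Mx_1}$. If $M$ is large and then $\eta>0$ is small, $\Q\tilde u>0$ on $\bar\Omega$. Maximize
\[
\mathcal Z=\frac25\Big(\sum_{i=0}^nt_i\sigma(z_i)\Big)^{5/2}+\tilde u\Big(\sum_{i=0}^nt_iz_i\Big)
\]
over all $z_i\in\bar\Omega$ and $t_i\ge0$ with $\sum t_i=1$. At a maximum, discard the indices with $t_i=0$, and write
\[
\sigma_i=\sigma(z_i),\qquad \bar\sigma=\sum t_i\sigma_i,\qquad \bar z=\sum t_iz_i.
\]
The maximum value is bounded below by a positive constant independent of $\eta$. If $\bar z\in\pa\Omega$, then all the $z_i$ coincide and $\mathcal Z=O(\eta)$. So $\bar z\in\Omega$ when $\eta$ is small.

By maximality, $\bar\sigma$ is the value at $\bar z$ of the concave envelope of $\sigma$. An affine function supporting the envelope at $\bar z$ touches $\sigma$ from above at every $z_i$. By the Hopf lemma, $\sigma$ has infinite inward slope on $\pa\Omega$. So the $z_i$ are interior points. The gradients $D\sigma(z_i)$ all equal one vector $\xi$, and the matrices $B^i=-D^2\sigma(z_i)$ are nonnegative. We use the same $g$ and $\nu$ at all these points. By \eqref{35}, $g^2\sigma_i^3\le\frac1{35}$ for every $i$. With $F_i=F(\sigma_i)$ and $\omega_i=\omega(\sigma_i)$, equation \eqref{trans} gives
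\begin{equation}\label{eqi}
\omega_i^2B^i_T+B^i_\nu=1/F_i .
\end{equation}

Now move each $z_i$ with velocity $c_ie$, where $c_i\in\R$ and $e$ is a unit vector. The first variation of $\mathcal Z$ gives $D\tilde u(\bar z)=-\bar\sigma^{3/2}\xi$. Define $\bar B$ by
\[
D^2\tilde u(\bar z)=\bar\sigma^{3/2}\bar B-\tfrac32\bar\sigma^{1/2}\xi\otimes\xi.
\]
The second variation of $\mathcal Z$ then gives
\begin{equation}\label{second}
\Big(\sum t_ic_i\Big)^2\bar B(e,e)\le\sum t_ic_i^2B^i(e,e).
\end{equation}
The derivatives of $\tilde u$ at $\bar z$ have the form \eqref{jet}. So $\Q\tilde u>0$ and the algebraic identity \eqref{trans} give
\begin{equation}\label{eqbar}
\omega(\bar\sigma)^2\bar B_T+\bar B_\nu>1/F(\bar\sigma).
\end{equation}

Let $\hat F=\sum t_iF_i$. Taking $e=\nu$ and $c_i=F_i$ in \eqref{second}, we get
\[
\hat F^2\bar B_\nu\le\sum t_iF_i^2B^i_\nu .
\]
Next take $c_i=F_i\omega_i$, and sum \eqref{second} over an orthonormal basis of $\nu^\perp$. By Lemma \ref{Fconv} and the inequalities of Chebyshev and Jensen,
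\[
\sum t_iF_i\omega_i\ge\hat F\sum t_i\omega_i\ge\hat F\omega(\bar\sigma).
\]
If $\bar B_T\ge0$ we conclude that
\[
\hat F^2\omega(\bar\sigma)^2\bar B_T\le\sum t_iF_i^2\omega_i^2B^i_T .
\]
This also holds if $\bar B_T<0$, because $B^i\ge0$. We add the inequalities for $\bar B_\nu$ and $\bar B_T$, and use \eqref{eqi} and \eqref{eqbar}. The result is $\hat F^2/F(\bar\sigma)<\hat F$, that is,
\[
\sum t_iF(\sigma_i)<F\Big(\sum t_i\sigma_i\Big).
\]
This contradicts Lemma \ref{Fconv}. Hence $\sigma$ is concave, and Theorem \ref{C} is proved. \qed

\appendix
\section{Some facts on the second Painlev\'e equation}\label{app:P}
We use the following theorem of Hastings and McLeod.

\begin{theorem}[\cite{HM}]\label{HMthm}
Every nonzero real solution of \eqref{PII} that tends to $0$ at $+\infty$ is asymptotic there to $k\operatorname{Ai}(s)$ for some $k\ne0$, and is determined by $k$. If $|k|<1$, it oscillates about zero as $s\to-\infty$. If $|k|>1$, it becomes infinite at a finite point. If $k=1$, it is positive on $\R$ and asymptotic to $\sqrt{-s/2}$ as $s\to-\infty$.
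\end{theorem}

The solution with $k=1$ is $q$.

\begin{lem}\label{ode}
\begin{enumerate}
\item On every compact interval, \eqref{PII} has a positive solution with any prescribed positive boundary values.
\item If $Q_j$ are positive solutions of \eqref{PII} on intervals exhausting $\R$, then $Q_j\to q$ locally uniformly.
\end{enumerate}
\end{lem}
\begin{proof}
Zero is a subsolution and large constants are supersolutions, so there is a nonnegative solution with the given boundary values. It is positive, since a solution with a double zero vanishes identically. This proves (1).

Let $Q$ be a positive solution on $[s_0-1,s_0+1]$. The function $\chi=(1-(s-s_0)^2)^{-1}$ satisfies $\chi\ge1$ and $\chi''\le8\chi^3$. Let $k=\max Q/\chi$. At a point where the maximum is attained, $Q''\le k\chi''$. This gives $2k^2\le8+|s|$ there. Hence
\begin{equation}\label{KO}
2Q(s_0)^2\le9+|s_0| .
\end{equation}
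Next let $Q$ be a positive solution on $[-13,-12]$. At a minimum of $Q/\sin(\pi(s+13))$ we have $Q''\ge-\pi^2Q$, and so $2Q^2\ge12-\pi^2>2$. Thus $Q>1$ somewhere in this interval.

These bounds show that every subsequence of $Q_j$ has a further subsequence converging locally smoothly to a positive solution $Q$ on $\R$ that satisfies \eqref{KO}. For $s\ge1$ we have $Q''\ge Q>0$. A convex function of sublinear growth is nonincreasing, and then $Q''\ge Q$ forces $Q\to0$ at $+\infty$. By Theorem \ref{HMthm}, $Q=q$. This proves (2).
\end{proof}

\begin{lem}\label{notconvex}
The function $q^2$ is not convex on $\R$.
\end{lem}
\begin{proof}
Suppose it is. Then $f=2q^2+s=q''/q$ is convex. Since $f=o(|s|)$ at $-\infty$, it is nondecreasing. If $f(s_0)<0$ for some $s_0$, then $q''\le f(s_0)q$ on $(-\infty,s_0]$, and Sturm's comparison theorem gives a zero of $q$. Hence $f\ge0$, and $q$ is convex. Since $q=o(|s|)$ at $-\infty$, the function $q$ is nondecreasing. This is impossible, because $q$ is positive and tends to $0$ at $+\infty$.
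\end{proof}

\section{A gradient estimate}\label{app:grad}
The following estimate comes from the $P$-function method of Payne--Philippin \cite{PP}. That method was applied to \eqref{main} in the plane by Barbu--Enache \cite{BE}. We include a proof for all $n$.

\begin{lem}\label{grad}
Let $\Omega$ be smooth and uniformly convex, with inradius $\varrho<\pi/2$. Then $|Du|\le\tan\varrho$.
\end{lem}
\begin{proof}
We work on the graph of $u$. Let $\nabla$ be its gradient, $A$ its shape operator and $H=\operatorname{tr}A=1/\omega$. Put $V=\nabla u$ and $\mathcal L=\Delta+\langle V,\nabla\cdot\rangle$, where $\Delta$ is the Laplacian of the graph. The standard identities for translators are
\[
|V|^2=1-H^2,\qquad \nabla H=-AV,\qquad \mathcal Lu=1,\qquad \mathcal LH=-|A|^2H .
\]
Let $P=u+\log H$. Where $V\ne0$ we have $|A|^2\ge|\nabla H|^2/|V|^2$, and therefore
\[
\mathcal LP=1-|A|^2-|\nabla\log H|^2\le1-\frac{|\nabla P-V|^2}{|V|^2}\le\frac{2\langle V,\nabla P\rangle}{|V|^2}.
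\]
On the boundary, $V\ne0$ by the Hopf lemma, and the outward conormal is $\nu=V/|V|$. With $H_{\pa\Omega}>0$ the mean curvature of $\pa\Omega$,
\[
\pa_\nu P=\frac{|V|}H\big(H-A(\nu,\nu)\big)=|V|\,|Du|\,H_{\pa\Omega}>0 .
\]
So $P$ does not attain its minimum on the boundary. By the strong maximum principle, it attains its minimum at some point where $V=0$. At such a point $P=u$. Hence $P\ge u_0:=\min u$, that is,
\[
1+|Du|^2\le e^{2(u-u_0)}.
\]
It follows that $\arccos(e^{u_0-u})$ is $1$-Lipschitz on $\bar\Omega$. This function vanishes at a minimum point of $u$, which lies within distance $\varrho$ of $\pa\Omega$. Therefore $e^{u_0}\ge\cos\varrho$, and $1+|Du|^2\le\sec^2\varrho$.
\end{proof}

\section{Two examples}\label{app:ex}
The first example shows that elliptic regularization can destroy convexity on a fixed domain, for all small values of the regularization parameter $1/\alpha$.

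\begin{pro}
There is $\theta_0>0$ with the following property. If $\Omega\subset\R^2$ is a triangle with an angle less than $\theta_0$, then for all large $\alpha$ the solution of \eqref{main} has a nonconvex sublevel set.
\end{pro}
\begin{proof}
Write the angle as $2\arctan\eps$. Place $\alpha\Omega$ so that the two sides at this angle lie on the faces of $\{d>0\}$. For all large $\alpha$ this triangle is an $(\eps,0)$-wedge. Now apply Proposition \ref{dent} with $t=t_0=1$.
\end{proof}

The second example limits the constant in Theorem \ref{C}.

\begin{pro}
For every $\varrho>\pi/4$ there is a smooth uniformly convex planar domain of inradius less than $\varrho$ on which $\log(-u)$ is not concave, although all sublevel sets of $u$ are convex.
\end{pro}
\begin{proof}
Fix $b_0$ with $\pi/4<b_0<\min(\varrho,\pi/2)$. On the triangle $\{|y|<x<b_0\}$, the function $w_0$ of Section \ref{sec:conv} is $\log(\cos x/\cos y)$. As $t\to0$,
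\[
\log\big(-w_0(x,x-t)\big)=\log t+\log\tan x+O(t).
\]
The function $\log\tan x$ is strictly convex on $(\pi/4,\pi/2)$. So $\log(-w_0)$ violates the concavity inequality at three collinear interior points. This persists when the triangle is replaced by a sufficiently close smooth uniformly convex domain $K$ inside it. By Proposition \ref{C2} and Theorem \ref{A}(1), the domain $K_L$ has the required properties for large $L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, \emph{J. Math. Pures Appl.} 76 (1997), 265--288.
\bibitem{BE} L. Barbu and C. Enache, A minimum principle for a soap film problem in $\R^2$, \emph{Z. Angew. Math. Phys.} 64 (2013), 321--328.
\bibitem{CZ} T.-K. A. Chow and J. Zhu, Convexity of entire graphical translators, arXiv:2612.37086.
\bibitem{DPW} J. D\'avila, M. del Pino and J. Wei, A Bernstein problem for translating solutions to the mean curvature flow, arXiv:2609.04675.
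\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature. I, \emph{J. Differential Geom.} 33 (1991), 635--681.
\bibitem{GP} C. Gallo and D. Pelinovsky, On the Thomas--Fermi ground state in a harmonic potential, \emph{Asymptot. Anal.} 73 (2011), 53--96.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples, \emph{Amer. J. Math.} 138 (2016), 499--527.
\bibitem{HM} S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} 73 (1980), 31--51.
\bibitem{HIMW} D. Hoffman, T. Ilmanen, F. Mart\'in and B. White, Graphical translators for mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 58 (2019), no. 117.
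\bibitem{Ilm} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no. 520.
\bibitem{Ken} A. U. Kennington, Power concavity and boundary value problems, \emph{Indiana Univ. Math. J.} 34 (1985), 687--704.
\bibitem{Kor} N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 32 (1983), 603--614.
\bibitem{LLMQ} J. Li, Y. Liu, X.-N. Ma and G. Qiu, Nonconvex sublevel sets for the planar translating mean curvature equation, arXiv:2608.06293.
\bibitem{ML} L. G. Makar-Limanov, The solution of the Dirichlet problem for the equation $\Delta u=-1$ in a convex region, \emph{Mat. Zametki} 9 (1971), 89--92.
\bibitem{PP} L. E. Payne and G. A. Philippin, Some maximum principles for nonlinear elliptic equations in divergence form with applications to capillary surfaces and to surfaces of constant mean curvature, \emph{Nonlinear Anal.} 3 (1979), 193--211.
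\bibitem{SX} J. Spruck and L. Xiao, Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature, \emph{Amer. J. Math.} 142 (2020), 993--1015.
\bibitem{Wang11} X.-J. Wang, Convex solutions to the mean curvature flow, \emph{Ann. of Math.} 173 (2011), 1185--1239.
\bibitem{Wang14} X.-J. Wang, Counterexample to the convexity of level sets of solutions to the mean curvature equation, \emph{J. Eur. Math. Soc.} 16 (2014), 1173--1182.
\bibitem{Whi15} B. White, Subsequent singularities in mean-convex mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 54 (2015), 1457--1468.
\bibitem{Wh43} H. Whitney, Differentiable even functions, \emph{Duke Math. J.} 10 (1943), 159--160.
\bibitem{Zha} Y. R.-Y. Zhang, Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets, arXiv:2607.06031.
\bibitem{Zha2} Y. R.-Y. Zhang, A short survey on the convexity of level sets for divergence-form elliptic equations, arXiv:2610.39391.
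\bibitem{Zhou} H. Zhou, Generalized solutions to the Dirichlet problem of translating mean curvature equations, arXiv:1902.01512.
\end{thebibliography}
\end{document}
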